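# Fractional flux periodicity of attractive bosons on a lattice ring: a proof at every coupling and a critical filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flux period of a quantum ring tells how many particles travel around it together, and so fixes the scale on which the ring responds to rotation. For $N$ attractive bosons on a ring of $L$ sites, few-particle calculations indicate a period $N$ times shorter than the flux quantum. Here we prove this fractionalization in the non-integrable Bose–Hubbard model for every $N$ and every attraction. It holds with exponentially small error once $L\ge C(N+\lambda^{-1}\ln N)$, where $\lambda=|U|(N-1)/J$ and $C$ is an absolute constant. Neither term can be dropped. In particular, at any fixed attraction and large $N$ there is a critical filling, $N/L=1$. Below it the persistent current is a sawtooth of period $1/N$. Above it the current is a sine with the full period, although the soliton occupies a single site and its momentum still rises in $N$ equal steps.

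---

Interference around a closed loop is a direct probe of collective quantum behaviour. The energy of a ring is periodic in the enclosed flux [1,2], and a shorter period shows that the carriers are bound together. For neutral atoms, rotation plays the role of the flux. A bound state of many atoms therefore offers a fine ruler for rotation, and it matters how large such a state can be made.

Naldesi *et al.* [3] showed that $N$ attractive bosons can shorten the period by a factor $N$. Their continuum argument rests on the string hypothesis, which requires an asymptotically long ring. Their lattice results come from an exact solution for $N=2$, developed in Ref. [4], and from diagonalization for $N\le6$. They concluded that the effect appears when the bound state is smaller than the ring. Later work added a weak link [5]; see Ref. [6] for a review. Related results concern the loss of quantized circulation in the continuum [7], the existence of lattice bound states [8], and their finite-volume corrections at fixed $N$ [9]. To our knowledge, the fractional period on a lattice has not been proved for general $N$, and its range of validity has not been determined.

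Below we give such a proof, with bounds that are uniform in all parameters. We also show that the size of the soliton alone does not decide the period.

The system is the Bose–Hubbard ring with $N\ge2$ atoms, $L\ge3$ sites and $U<0$:

$$
\hat H=-J\sum_{j=1}^{L}\big(e^{-2\pi i\phi/L}a_j^\dagger a_{j+1}+\text{h.c.}\big)+\frac U2\sum_{j=1}^L n_j(n_j-1).\tag{1}
$$

Here $\phi=\Omega/\Omega_0$ is the rotation frequency in flux quanta. We set $J=1$, $u=|U|$ and $\lambda=u(N-1)$. The size of the soliton is at most of order $1+1/\lambda$ sites (see Methods).

Let $E_\ell(\phi)$ be the lowest energy at total quasi-momentum $2\pi\ell/L$, with $\ell$ defined modulo $L$. The ground-state energy is $E=\min_\ell E_\ell$ and the persistent current is $I=-\partial_\phi E$. We measure the failure of $1/N$ periodicity against the whole flux response:

$$
\mathcal D=\frac{\max_{\phi,\;k\in\mathbb Z}|E(\phi+k/N)-E(\phi)|}{\max E-\min E}\in[0,1].\tag{2}
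$$

This normalization is needed because a heavy lattice soliton has an exponentially small response, so a small absolute error would say little.

**Theorem 1.** *There are absolute constants $c,C>0$ with the following property. For any $N$, $L$ and $U<0$, put $\alpha=\ln(1+c\lambda)$ and*

$$
\eta=C\,N^3(1+\alpha L)^2\,(1+14\lambda)^N\,e^{-\alpha(L-C)}.\tag{3}
$$

*(a) If $\eta<1$, then $\mathcal D\le\eta$. Moreover, for every integer $k$, the ground state has $\ell=k$ on an open interval around $\phi=k/N$.*

*(b) Conversely, $\mathcal D\le1/2$ requires $(1+14\lambda)^L\ge N/(2\times10^5)$.*

Since $\ln(1+14\lambda)\le(14/c)\alpha$, there is an absolute constant $C'$ such that

$$
L\ge C'\Big(N+\frac{\ln N}{\lambda}\Big)\quad\Longrightarrow\quad \mathcal D\le e^{-\alpha L/2},\tag{4}
$$

and all $N$ fractional plateaus are then present. *No lower bound on the attraction and no integrability is needed.*

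Both parts of the theorem survive the continuum limit, in which $L\to\infty$ at fixed $N$ and $\lambda L$. There they place the onset of the fractional period, for large $N$, at $\lambda L$ of order $\ln N$. A ring that exceeds the soliton by a fixed factor is thus not long enough as $N$ grows.

The first term in Eq. (4) is a lattice effect. The flux can be sensed in two ways. The whole soliton can tunnel by one site, which takes $N$ hops; the lowest-order amplitude for this process is known from the theory of quantum breathers [10]. Alternatively, one atom can leave, circle the ring and return, which takes $L$ hops. Only the first process produces the fractional period. The next theorem settles this competition to all orders in the hopping.

**Theorem 2.** *Let $N,L\to\infty$ with $N/L\to\nu\in(0,\infty)$, and let $u\ge60/\sqrt N$; in particular, $U$ may be any fixed negative number. There are a constant $\kappa>0$ and numbers $E_c,t,A$, independent of $\ell$ and $\phi$, with*

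$$
t=\lambda^{-N(1+o(1))},\qquad A=\lambda^{-L(1+o(1))},
$$

*such that*

$$
E_\ell(\phi)=E_c-2t\cos\frac{2\pi(\ell-N\phi)}{L}-2A\cos2\pi\phi+O\big(\lambda^{-\kappa N}(t+A)\big).\tag{5}
$$

*The estimate is uniform in $\ell$ and $\phi$, and it also holds after one derivative in $\phi$. At every filling $\nu$, the ground state has $\ell$ equal to the integer $k$ nearest to $N\phi$, unless $N\phi$ lies within $\lambda^{-\kappa N}$ of a half-integer.*

Away from these narrow windows, the current is therefore

$$
I\simeq\begin{cases}\dfrac{8\pi^2Nt}{L^2}\,(k-N\phi), & \nu<1,\\[2mm] -4\pi A\sin2\pi\phi, & \nu>1,\end{cases}\tag{6}
$$

up to errors that are negligible against its amplitude. Accordingly, $\mathcal D\to0$ for $\nu<1$ and $\mathcal D\to1$ for $\nu>1$.

*The critical filling equals one, whatever the fixed attraction.* At fixed $U$ the soliton sits on a single site with probability tending to one, so its size cannot account for the transition. Above the critical filling the quantum number $\ell$ remains fractionalized, but the current no longer shows it. Theorem 1 is sharp in this regime, because $\eta\to0$ for every $\nu<1$.

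In summary, the $1/N$ flux period of attractive lattice bosons holds at every particle number and coupling, under the condition (4). At fixed attraction, a large ring of $L$ sites can divide the period of its current by at most about $L$.

Some questions remain open. We have not optimized $c$ and $C$, so Eq. (3) does not replace numerics on small rings. We do not decide the case $\nu=1$, or whether $L\gtrsim N$ is necessary when $u\ll N^{-1/2}$. The Fisher information of the current superpositions of Ref. [3] is not treated here.

# Methods

## A. Notation and elementary bounds

We work with functions of $x=(x_1,\dots,x_N)\in\mathbb Z_L^N$. Up to the constant $2N$, Eq. (1) is

$$
H(\phi)=K(\phi)-uP,\qquad K(\phi)=\sum_i\big(2-e^{-i\theta}S_i-e^{i\theta}S_i^{-1}\big).
$$

Here $\theta=2\pi\phi/L$, $S_if(x)=f(x+e_i)$, and $P(x)$ counts the pairs $i<j$ with $x_i=x_j$. Sector $\ell$ is defined by $f(x+\mathbf 1)=e^{2\pi i\ell/L}f(x)$, where $\mathbf 1=(1,\dots,1)$.

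In the plane-wave basis, all off-diagonal elements of $H$ are non-positive. Each sector therefore has a lowest state with non-negative amplitudes, and its symmetrization does not vanish. Thus lowest states may be taken bosonic, while trial functions need not be symmetric.

The diamagnetic inequality $\langle f,K(\phi)f\rangle\ge\langle|f|,K(0)|f|\rangle$ shows that $E_\circ:=E(0)=\min E$. This minimum is attained by a positive function with $\ell=0$. A constant trial function gives $E_\circ\le0$. Using the positive ground state as a trial function gives

$$
E_0(\phi)\le E_\circ+N\theta^2\le E_\circ+\frac{\pi^2}{NL^2}\qquad\text{for }|\phi|\le\frac1{2N}.\tag{A1}
$$

We also need a one-atom bound. Let $\Delta$ be the lattice Laplacian on the ring and let $V\ge0$ be non-zero. Write the largest eigenvalue of $\Delta+V$ as $2\cosh a-2$. Evaluating the Green-function form of the eigenvalue equation at the maximum of the positive eigenfunction gives

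$$
2\sinh a\le\max_y\sum_{y'}V(y')\,G_a(y-y'),\qquad G_a(y)=\sum_{n\in\mathbb Z}e^{-a|y+nL|}.\tag{A2}
$$

If $\sum V\le\lambda$, then $2\sinh a\le\lambda\coth(aL/2)$. Hence $2\cosh a-2\le\lambda[\tanh(a/2)+1/L]$. Moreover, either $a\le2/L$, or $\coth(aL/2)\le2$ and so $a\le\lambda$. Applying this to each atom in the potential of the others, we obtain

$$
K(\phi)-2uP\ge-NB,\qquad B=\lambda\big[\min(1,\lambda)+2/L\big].\tag{A3}
$$

## B. Lower bounds on the flux response

**Lemma 1.** *For all $\ell$ and $\phi$,*

$$
E_\ell(\phi)-E_\circ\ge\frac{10^{-4}}{N}(1+14\lambda)^{-N}\sin^2\frac{\pi(\ell-N\phi)}{L}\qquad\text{if }N\le L,\tag{B1}
$$

$$
E_\ell(\phi)-E_\circ\ge\frac{10^{-4}}{L^2}(1+14\lambda)^{-L}\sin^2\pi\phi.\tag{B2}
$$

*Proof.* We compare paths whose endpoints differ by a shift of the first $m$ atoms through $\Lambda$ sites.

- For (B1), take $(m,\Lambda)=(N,1)$ and $\chi=2\pi(\ell-N\phi)/L$.
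- For (B2), take $(m,\Lambda)=(1,L)$ and $\chi=-2\pi\phi$.

In both cases $n=m\Lambda\le L$. Let $f$ be a normalized symmetric lowest state of sector $\ell$, and write $\xi=E_\ell(\phi)-E_\circ\ge0$.

The Feynman–Kac formula reads

$$
(e^{-\tau H}f)(x)=\sum_{d\in\mathbb Z^N}k(x,d)\,e^{-i\theta\sum_i d_i}f(x+d),
$$

where $k\ge0$ does not depend on $\phi$. Let $P'$ count the coincident pairs that involve a shifted atom, and let $k'\le k$ be the corresponding kernel for $H'=H(0)+uP'$. Each shifted atom enters $k'$ only through the free factor $p(d_i)=e^{-2\tau}I_{d_i}(2\tau)$.

Group the displacements into classes $d^{(s)}=d+s\Lambda(e_1+\dots+e_m)$, $s\in\mathbb Z$. Within a class, $|f(x+d^{(s)})|$ is constant and the phase advances by $\chi$ at each step. Put $a_s=k(x,d^{(s)})$ and $b_s=k'(x,d^{(s)})$. Extracting the weight $\frac12\min(a_s,a_{s+1})$ from both members of each neighbouring pair gives

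$$
\Big|\sum_sa_se^{i\chi s}\Big|\le\sum_sa_s-\big(1-|\cos\tfrac\chi2|\big)\sum_s\min(b_s,b_{s+1}).\tag{B3}
$$

To bound the last sum, we use standard estimates for Bessel ratios [11], whose derivation is short. The function $p$ is a convolution of log-concave Poisson laws, so $y_j=\ln[p(j)/p(j+1)]$ is increasing. The Bessel recurrence is $e^{y_{j-1}}-e^{-y_j}=j/\tau$. Together these give

$$
\operatorname{arsinh}\frac{j}{2\tau}\le y_j\le\operatorname{arsinh}\frac{j+1}{2\tau}.
$$

It follows that $y_j-y_{j-\Lambda}\le2\operatorname{arsinh}(\Lambda/2\tau)$, and hence

$$
Q^2b_s^2\le b_{s+1}b_{s-1}\le b_s^2,\qquad Q=e^{-n\operatorname{arsinh}(\Lambda/2\tau)}.
$$

The sequence $b_s$ is thus unimodal, and the two neighbours of its maximum sum to at least $2Q\max b_s$. Therefore

$$
\sum_s\min(b_s,b_{s+1})=\sum_sb_s-\max_sb_s\ge\tfrac23Q\sum_sb_s.
$$

Insert this in (B3), use $1-|\cos\frac\chi2|\ge\frac12\sin^2\frac\chi2$, and sum over classes. This gives, pointwise,

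$$
e^{-\tau E_\ell}|f|\le e^{-\tau H(0)}|f|-\tfrac Q3\sin^2\tfrac\chi2\;e^{-\tau H'}|f|.
$$

Take the scalar product with $|f|$. The Jensen and diamagnetic inequalities give $\langle|f|,e^{-\tau H'}|f|\rangle\ge e^{-\tau(E_\ell+u\langle P'\rangle)}$, so

$$
e^{\tau\xi}-1\ge\tfrac Q3\sin^2\tfrac\chi2\;e^{-\tau u\langle P'\rangle}.
$$

By (A3), $u\langle P\rangle\le E_\ell+NB\le\xi+NB$. By symmetry, $u\langle P'\rangle\le(2m/N)u\langle P\rangle\le2\xi+2mB$. Treating the cases $\tau\xi\le1$ and $\tau\xi>1$ separately, we find

$$
\xi\ge\frac{Q}{6e^2\tau}\,e^{-2\tau mB}\sin^2\tfrac\chi2.
$$

Now choose $\tau=\Lambda/(\lambda+1/n)$. Then

$$
\frac1\tau\ge\frac1{m\Lambda^2},\qquad Q\ge e^{-1}(1+\lambda)^{-n},\qquad 2\tau mB\le2n\min(1,\lambda)+4.
$$

Since $(1+\lambda)e^{2\min(1,\lambda)}\le1+14\lambda$ and $6e^7<10^4$, both bounds follow. ∎

## C. Size of the bound state

Pulling two atoms apart costs an energy that is small compared with the total energy, so a direct variational estimate cannot resolve it for large $N$. We use Hölder's inequality to compare this cost with that of pulling apart $\lfloor N/2\rfloor$ pairs at once. The random-potential representation below, and its combination with Hölder's inequality, come from the theory of the parabolic Anderson model [12].

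**Lemma 2.** *There are absolute constants $c_1\in(0,1]$ and $C_1$, and a distance $r\le C_1(1+1/\lambda)$, with the following property. If $L\ge r$, every $f$ supported on $\operatorname{dist}(x_1,x_2)\ge r$ satisfies*

$$
\langle f,H(\phi)f\rangle\ge(E_\circ+g)\|f\|^2,\qquad g=\frac{c_1\lambda^2}{1+\lambda}.
$$

*Proof.* By the diamagnetic inequality we may take $\phi=0$. Let $\Gamma_j$ be the largest eigenvalue of $-H(0)$ restricted to configurations in which $j$ prescribed disjoint pairs each have separation at least $r$. We must show that $\Gamma_0-\Gamma_1\ge g$. If the restricted set is empty, there is nothing to prove. Put $q=\lfloor N/2\rfloor$.

*Reduction to $q$ pairs.* Attach an independent Brownian motion $W_y$ to each site. To a path $X$ on $[0,T]$ assign the weight

$$
\mathcal M(X)=\exp\Big(\sqrt u\int_0^TdW_{X_s}(s)-\frac{uT}2\Big).
$$

The noise average of a product of $N$ such weights is $\exp(u\int_0^TP\,ds)$.

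Let $Z$ be the average of $\mathcal M(X)$ over a uniformly started random walk with generator $\Delta$. Let $Y$ be the average of $\mathcal M(X)\mathcal M(X')$ over two independent such walks, with weight zero if their separation ever falls below $r$. By Feynman–Kac, $\mathbb E[Y^jZ^{N-2j}]$ has exponential growth rate $\Gamma_j$ as $T\to\infty$. Apply Hölder's inequality to

$$
YZ^{N-2}=(Y^qZ^{N-2q})^{1/q}\,(Z^N)^{1-1/q}.
$$

The result is

$$
\Gamma_0-\Gamma_1\ge(\Gamma_0-\Gamma_q)/q.\tag{C1}
$$

*Upper bound on $\Gamma_q$.* Put $v=\lambda/4$, $a_v=\operatorname{arsinh}(v/2)$ and $b(v)=\sqrt{4+v^2}-2$. Write $-H(0)=\sum_i(\Delta_i+V_i)$, with $V_i=\frac u2\sum_{j\ne i}\delta_{x_i,x_j}$. The partner of atom $i$ can be omitted from $V_i$, since the two never coincide.

The total mass of $V_i$ is at most $2v$. The sites at distance less than $r/2$ from a given site contain at most one atom of each pair, so they carry mass at most $v$. Also,

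$$
G_a(y)\le1_{\{\operatorname{dist}(y,0)<r/2\}}+\frac1{\sinh(ar/2)}.
$$

By (A2), either $a\le a_v$ or

$$
2\sinh a\le v(1+\epsilon),\qquad \epsilon=\frac2{\sinh(a_vr/2)}.
$$

In both cases $\Gamma_q\le Nb\big(v(1+\epsilon)\big)\le N(1+\epsilon)^2b(v)$.

*Lower bound on $\Gamma_0$.* For a normalized $h\ge0$ on $\mathbb Z$, define

$$
e[h]=\frac\lambda2\sum h^4-\sum(\nabla h)^2.
$$

Wrapping the density $h^2$ onto the ring does not increase the kinetic term or decrease the quartic term. A product state therefore gives $\Gamma_0\ge Ne[h]$. We use two trial functions.

- The exponential $h\propto e^{-a_v|y|}$ gives $e[h]=b(v)+v\tanh^3a_v$.
- The tent $h\propto(w-|y|)_+$ gives $e[h]=\big(\frac{9\lambda}{20w}\big)(1+o(1))-\frac3{w^2}(1+o(1))$ for large integer $w$. With $w\simeq40/(3\lambda)$ and $\lambda\to0$, this is $\frac{27}{1600}\lambda^2(1+o(1))$, whereas $b(v)\le\frac{25}{1600}\lambda^2$.

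Use the tent for small $\lambda$, and the exponential, together with $b(v)\le v$, otherwise. This gives $\Gamma_0\ge N(1+c_0)b(v)$ for all $\lambda>0$, with an absolute $c_0>0$.

Finally, choose $r=\lceil C_0/a_v\rceil$, with an absolute $C_0$ so large that $(1+\epsilon)^2\le1+c_0/2$. Then (C1) yields $\Gamma_0-\Gamma_1\ge c_0b(v)\ge c_0\lambda^2/(64+4\lambda)$. ∎

We now fix $c=c_1/16$ and $\alpha=\ln(1+c\lambda)$. This choice ensures that $4(\cosh\alpha-1)\le g/8$, and in particular that $g\ge16\alpha^2$.

**Lemma 3.** *Let $L\ge r$, and let $f$ be a normalized eigenfunction of $H(\phi)$ with energy $E\le E_\circ+g/2$. For every pair of atoms and every $R$,*

$$
\operatorname{Prob}_f\{\operatorname{dist}(x_i,x_j)\ge R\}\le4e^{-2\alpha(R-r)}.
$$

*Proof.* We follow Agmon's method [13]. For any real function $F$,

$$
\langle Ff,(H-E)Ff\rangle\le\sum_{\{x,x'\}}\big(F(x)-F(x')\big)^2|f(x)||f(x')|,\tag{C2}
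$$

where the sum runs over pairs of configurations related by one hop.

Take $G=e^{\alpha(\operatorname{dist}(x_i,x_j)-r)_+}$ and $F=G-1$. At most four hops from any $x$ change $F$, and each satisfies $(F(x)-F(x'))^2\le2G(x)G(x')(\cosh\alpha-1)$. The right side of (C2) is therefore at most $(g/8)\|Gf\|^2$. By Lemma 2, the left side is at least $(g/2)\|Ff\|^2$.

Hence $2\|Ff\|\le\|Gf\|\le\|Ff\|+1$, so $\|Gf\|\le2$. Markov's inequality completes the proof. ∎

## D. Fractional gauge transformations and proof of Theorem 1

*Part (a).* Take $C$ in Eq. (3) sufficiently large. Then $\eta<1$ implies $N<L$, $L\ge r$ and $\alpha L\ge3$.

Let $f$ be a normalized lowest state of sector $\ell$ at flux $\phi$, with energy at most $E_\circ+g/2$. Define

$$
R(x)=\max_j\operatorname{dist}(x_1,x_j),\qquad R_0=\lfloor(L-1)/2\rfloor,\qquad s=\lceil1/\alpha\rceil,
$$

and the cutoff $\zeta=\min\{1,(R_0-R)_+/s\}$.

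On the support of $\zeta$, each $x_j-x_1$ has a unique representative $y_j$ with $|y_j|<R_0$. The centre of mass

$$
X=x_1+\frac1N\sum_jy_j\pmod L
$$

is then well defined. A hop within the support changes $X$ by $\pm1/N$, and a translation of all atoms changes it by one.

It follows that $e^{2\pi ikX/L}\zeta f$ lies in sector $\ell+k$. Its energy at flux $\phi+k/N$ equals that of $\zeta f$ at flux $\phi$.

By Lemma 3,

$$
\Pi:=\operatorname{Prob}_f\{R\ge R_0-s\}\le4Ne^{-2\alpha(R_0-s-r)}\le C_2Ne^{-\alpha(L-C_2)},
$$

with an absolute $C_2$. Here we used that $\alpha(1+s+r)$ is bounded by an absolute multiple of $1+\alpha$. For large $C$, the condition $\eta<1$ makes $\Pi\le1/2$.

By (C2), the cutoff costs at most $N\Pi/s^2$, while $\|\zeta f\|^2\ge1-\Pi$. Thus, for every integer $k$,

$$
E_{\ell+k}(\phi+k/N)\le E_\ell(\phi)+\delta,\qquad \delta=2C_2N^2\alpha^2e^{-\alpha(L-C_2)}.\tag{D1}
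$$

For large $C$ we have $\delta\le\alpha^2$, and so $\delta+\pi^2/(NL^2)\le g/2$.

By (A1), we may apply (D1) with $\ell=0$ and $|\phi|\le1/(2N)$. This shows that $E(\phi)\le E_\circ+g/2$ at every flux. We may then apply (D1) to the ground state at any flux, with both signs of $k$, and obtain

$$
|E(\phi+k/N)-E(\phi)|\le\delta.
$$

On the other hand, (B1) at $\phi=1/(2N)$ and $\sin(\pi/2L)\ge1/L$ give

$$
\max E-\min E\ge\omega:=\frac{10^{-4}}{NL^2}(1+14\lambda)^{-N}.
$$

Hence $\mathcal D\le\delta/\omega\le\eta$.

At $\phi=k/N$, Eq. (D1) gives $E_k\le E_\circ+\delta$. For every other sector, (B1) gives $E_\ell\ge E_\circ+\omega>E_\circ+\delta$. By continuity, sector $k$ is strictly lowest on an open interval.

*Part (b).* Every flux lies within $1/(2N)$ of a multiple of $1/N$. By (A1) and the definition of $\mathcal D$,

$$
(1-\mathcal D)(\max E-\min E)\le\frac{\pi^2}{NL^2}.
$$

By (B2) at $\phi=1/2$, $\max E-\min E\ge10^{-4}L^{-2}(1+14\lambda)^{-L}$. For $\mathcal D\le1/2$, these two inequalities give the claim. ∎

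## E. Path expansion and proof of Theorem 2

Call a configuration a *stack* if all atoms share one site. After subtracting a constant, $H=V-\mathcal T$. Here $\mathcal T$ is the hopping, and $V(x)$ is $u$ times the number of pairs on different sites.

Let $m(x)$ be $N$ minus the largest site occupation. Since $\sum_jn_j^2\le N(N-m)$, we have $V\ge uNm/2$. Off the stacks we also have $V\ge\lambda$.

An *excursion* $\gamma$ is a sequence of $n$ hops that starts from the stack at site $0$ and ends on its first return to any stack. Its weight is

$$
w_\varepsilon(\gamma)=\prod_{j=1}^{n-1}\frac1{V(x^j)+\varepsilon},\qquad\varepsilon\ge0.
$$

Its displacement is $d\in\mathbb Z^N$, and we write $|d|=\sum_i|d_i|$.

**Lemma 4.** *Under the assumptions of Theorem 2,*

$$
\sum_\gamma(3/2)^nw_0(\gamma)\le3\sqrt N,
$$

*and, uniformly for $D\ge\min(N,L)$,*

$$
\sum_{|d|\ge D}(3/2)^nw_0(\gamma)\le\lambda^{-D(1-o(1))}.
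$$

*Proof.* Let $M=\lfloor N/\ln N\rfloor$ and $z=uM/20=\lambda^{1-o(1)}$. Call a configuration *low* if $m\le M$. For large $N$, a low configuration has a unique majority site.

Call a hop *free* if it joins two low configurations and enters or leaves the majority site. Call every other hop *counted*, and let $n_c$ be the number of counted hops.

*Summing the weights.* Put $h(x)=N^{-\min(m,M)/2}$, and give each counted hop a factor $z$. From a configuration with $1\le m\le M$ there are:

- at most $m$ hops into the majority site;
- at most $2N$ hops out of it, which are counted only if $m=M$;
- at most $2m$ other hops.

For $m>M$, all $2N$ hops are counted and leave $h$ unchanged. Thus every non-stack $x$ satisfies

$$
\frac1{V(x)}\sum_{x\to x'}z^{1_{\rm counted}}\frac{h(x')}{h(x)}\le\frac6{u\sqrt N}+\frac{4z}{uN}+\frac{4z}{uM}\le\frac12.\tag{E1}
$$

We have $h=1$ on stacks, and the $2N$ possible first hops lead to $h=N^{-1/2}$. Iterating (E1) gives

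$$
\sum_\gamma(3/2)^nz^{n_c}w_0(\gamma)\le3\sqrt N.\tag{E2}
$$

Since $z\ge1$ for large $N$, this proves the first bound.

*Relating $n_c$ to $|d|$.* Divide the low configurations along $\gamma$ into maximal runs with the same majority site. A *segment* extends from the first to the last configuration of a run.

Between consecutive segments every hop is counted. There are at least $N-2M$ such hops, since the old majority site must be emptied down to at most $M$ atoms. Hence there are at most $1+n_c/(N-2M)$ segments.

Within a segment, free hops use only the two bonds next to the majority site. An atom with net displacement $b$ in that segment therefore makes at least $(1-2/L)|b|-2$ counted hops. The subtraction of $2$ is unnecessary if the atom begins and ends on the majority site, which holds for all but at most $2M$ atoms. Adding the contributions gives

$$
n_c\ge\Big(1-\frac2L\Big)|d|-4M\Big(1+\frac{n_c}{N-2M}\Big).
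$$

For $|d|\ge\min(N,L)$, this implies $n_c\ge(1-o(1))|d|$. The second bound now follows from (E2). ∎

*The eigenvalue equation.* By (E1), the restriction of $V-\mathcal T$ to non-stacks is positive definite, and its resolvent has a convergent expansion in $\mathcal T$. Each momentum sector contains exactly one stack state, with mean energy zero.

Eliminating the non-stacks shows that the lowest energy of sector $\ell$ is $-\varepsilon$, where

$$
\varepsilon=F_\ell(\varepsilon):=\sum_\gamma w_\varepsilon(\gamma)\cos\frac{2\pi(\ell s-\phi\sum_id_i)}L.\tag{E3}
$$

Here $s\in(-L/2,L/2]$ is the final site, so that $d_i\equiv s\pmod L$ for all $i$. Reflection symmetry has been used to make the sum real.

As a diagonal element of a positive resolvent, $F_\ell$ is non-negative and decreasing. The root is therefore unique, and $0\le\varepsilon\le3\sqrt N\le\lambda$.

Differentiating a term of (E3) in $\varepsilon$ costs a factor of order $n/\lambda$, and differentiating in $\phi$ costs a factor of order $n/L$. Lemma 4 therefore also controls the first and second derivatives. In particular, the probability of a non-stack configuration is at most $|F_\ell'|=O(\sqrt N/\lambda)$, which vanishes at fixed $U$.

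*Sorting the excursions.* Write $\chi=2\pi(\ell-N\phi)/L$. Then

$$
F_\ell=F_*(\varepsilon)+2t(\varepsilon)\cos\chi+2A(\varepsilon)\cos2\pi\phi+R_1+R_2.
$$

The first three terms collect $d=0$, $d=\pm\mathbf 1$ and $d=\pm Le_i$, respectively. The other excursions fall into two groups.

- Those with $s=0$ form $R_1$. They have $|d|\ge2L$, and their contribution does not depend on $\ell$.
- Those with $s\ne0$ form $R_2$. They have $|d|\ge N+\min(N,L-2)$, because either every $|d_i|\ge2$, or $|s|=1$ and some $|d_i|\ge L-1$.

The sums $t(\varepsilon)$ and $A(\varepsilon)$ have positive terms. Keeping only the shortest excursions gives, for $\varepsilon\le\lambda$,

$$
t(\varepsilon)\ge\frac{N!}{\prod_{j=1}^{N-1}2uj(N-j)},\qquad A(\varepsilon)\ge\frac N{(2\lambda)^{L-1}}.
$$

Together with Lemma 4, this gives

$$
t(\varepsilon)=\lambda^{-N(1+o(1))},\qquad A(\varepsilon)=\lambda^{-L(1+o(1))},
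$$

$$
|R_1|\le\lambda^{-\kappa'N}A(\varepsilon),\qquad |R_2|\le\lambda^{-\kappa'N}t(\varepsilon),\tag{E4}
$$

uniformly for $0\le\varepsilon\le\lambda$, with some $\kappa'>0$ depending on $\nu$. The same bounds on $R_1$ and $R_2$ hold for their derivatives.

*The waveform.* Let $\varepsilon_0$ solve $\varepsilon_0=F_*(\varepsilon_0)$. For some $\tilde\varepsilon$ between $\varepsilon$ and $\varepsilon_0$, Eq. (E3) becomes

$$
(\varepsilon-\varepsilon_0)\big[1-F_*'(\tilde\varepsilon)\big]=2t(\varepsilon)\cos\chi+2A(\varepsilon)\cos2\pi\phi+R_1+R_2.
$$

The bracket lies between $1$ and an absolute constant. Thus $|\varepsilon-\varepsilon_0|\le\lambda^{-\min(N,L)(1-o(1))}$.

By the derivative bounds, replacing $\varepsilon$ and $\tilde\varepsilon$ by $\varepsilon_0$ in the coefficients changes them by a relative amount $O(\lambda^{-\kappa N})$, for a small enough $\kappa>0$. This proves Eq. (5), with

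$$
t=\frac{t(\varepsilon_0)}{1-F_*'(\varepsilon_0)},\qquad A=\frac{A(\varepsilon_0)}{1-F_*'(\varepsilon_0)}.
$$

The differentiated estimate follows in the same way from $\partial_\phi\varepsilon=\partial_\phi F_\ell/(1-\partial_\varepsilon F_\ell)$.

*The staircase.* Suppose that $|N\phi-k|\le\frac12-\sigma$ and $\ell\not\equiv k\pmod L$. In the difference $F_k-F_\ell$, the terms $F_*$, $A$ and $R_1$ cancel exactly. The two values of $\cos\chi$ differ by at least $16\sigma/L^2$. By (E4),

$$
F_k(\varepsilon)-F_\ell(\varepsilon)\ge2t(\varepsilon)\Big(\frac{16\sigma}{L^2}-\lambda^{-\kappa'N}\Big).
$$

For large $N$, this is positive whenever $\sigma\ge\lambda^{-\kappa N}$ with $\kappa<\kappa'$. Since the functions $F_\ell$ are decreasing, sector $k$ has the largest root of (E3), and hence the lowest energy. ∎
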